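# Decentralized Control via Contingency Prices: The Independent System Operator Problem with Constrained Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Independent System Operator (ISO) must coordinate generators, loads and storage that are stochastic dynamic systems, without seeing their models. Singh, Kumar and Xie showed that prices can do this optimally. Their scheme is tractable for unconstrained LQG agents, but under capacity limits it needs a price at every node of an exponentially large tree.

We show that pricing one uncertainty at a time suffices, up to a logarithmic safety factor. Consider linear agents with arbitrary linear constraints and convex piecewise linear plus quadratic costs, driven by independent additive uncertainties with arbitrary finite laws. We construct a market with polynomially many prices that has the following property for every $L\ge1$. If the disturbances are $1/L$ times those faced by the optimal centralized controller, the market meets all dynamic and balance equations and costs no more than that controller. In expectation it exceeds each limit by at most the fraction $e^{-L-1}/L$ of its range. This bound does not depend on the horizon, the number of agents or the laws.

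The result is also a polynomial-time, logarithmic-factor guarantee for general multistage stochastic linear programs with independent right-hand-side uncertainty. The exponent $L$ is sharp for policies that superpose responses to individual uncertainties. Unless P = NP, no polynomial-time scheme of any form can replace it by $L^{1+\gamma}$.

**Index Terms:** Decentralized Stochastic Control, Independent System Operator, Social Welfare, Reserves, Decision Rules, Multistage Stochastic Programming.

## I. Introduction

A power grid has to be balanced in every period, and the devices that balance it have limits. Batteries fill, generators ramp slowly, and buildings must stay within a comfort band. As supply becomes more uncertain, the best use of a device today depends on the probability that it will meet a limit tomorrow. That probability depends on uncertainties seen only by other participants.

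Singh, Kumar and Xie [1] asked whether the ISO can attain the welfare of a fully informed central controller through prices and bids, with the agents keeping their models private. They gave two answers. For convex agents it can, by pricing every node of the joint uncertainty tree. For linear quadratic Gaussian (LQG) agents without capacity limits, vectors of future prices are enough. The first scheme is general but exponentially large. The second is tractable but omits the limits.

The problem we address is what a tractable market can guarantee when the limits are kept. In our market each agent bids a nominal schedule and a response to each individual contingency. During operation it adds up its responses to the contingencies that have occurred. With $M$ agents, $T$ periods and one $s$-valued disturbance per agent per period, there are $1+MTs$ price vectors, while the joint tree has $s^{MT}$ leaves.

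The danger is that responses which are feasible separately may be infeasible together. We control this with an *entropy budget*. A quantity with range $[0,b]$ and nominal value $m$ receives a budget $\ln(b/m)$, which the agent divides among its responses. Two facts then fit together. Every feasible centralized policy, however complicated, respects these budgets. And any responses that respect them have an exponential tail when added.

The outcome is a guarantee with a safety factor $L$. The market is at least as cheap as a centralized controller facing $L$ times larger disturbances, and its expected overload of each limit is at most $e^{-L-1}/L$ of the range. This is about $0.61\%$ for $L=3$ and $0.05\%$ for $L=5$, for systems of every size. To keep all $N$ constrained quantities within tolerance with high probability, $L=O(\log N)$ suffices. We do not attain the exact centralized optimum, and we show that no polynomial-time scheme can unless P = NP.

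The paper is organized as follows. Section II surveys related work and Section III gives the model. Section IV treats a single constraint. Section V proves the main theorem, and Section VI gives the bid-price iteration. Section VII incorporates general convex costs and random dynamics. Section VIII proves the lower bounds, and Section IX concludes.

## II. Related Works

In stochastic programming, restricting decisions to be linear in the disturbances is the standard route to tractability [2]. Separable and additive rules were developed in [3], [4]. Kuhn, Wiesemann and Georghiou [5] bound the resulting loss for a given instance by solving a dual program. A priori bounds are known under further structure. For two-stage robust covering problems with $N$ constraints, the gap of affine policies is essentially $\sqrt N$ [6]. Constant factors hold for certain multistage problems under nonnegativity and symmetry assumptions [7]. The closest result in spirit is the $O(\log^2 n)$ guarantee for oblivious routing of independent random demands in directed graphs [8]. We know of no earlier logarithmic guarantee for arbitrary constraint matrices and horizons.

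Recent sampling methods [9], [10] approach the true optimum and allow dependent noise. For long horizons their cost is exponential in a power of the inverse accuracy. Our scheme is polynomial in the horizon and the accuracy together, at the expense of the factor $L$.

On the power system side, Warrington et al. [11] price affine reserve policies, and [12] prices asymmetric policies under chance constraints. These markets optimize within a class of policies. Our benchmark is the best of all causal policies.

Our analysis uses Hoeffding's projection [13]. It was suggested by Pisier's logarithmic bound on the projection onto linear functions [14]. Lemma 1 is the subadditivity argument from the entropic proofs of Chang's level-1 inequality [15], [16]. Exponential moments are a familiar tool for chance constraints [17]. The new step is that the entropy bound inherited from an optimal policy is exactly what such an exponential moment requires.

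## III. System Model and ISO Problem

We consider $M$ agents over times $t=0,\dots,T-1$. Write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

**Uncertainties** come from independent *sources* $\xi_1,\dots,\xi_n$. Source $j$ takes values in a finite set $\mathcal A_j$, each with positive probability. It is revealed over time according to its own filtration $\mathcal F_j(t)$. A source may be a single forecast error or outage, or an entire dependent process given by its own tree. It may be private or common. The pooled information is $\mathcal F(t)=\bigvee_j\mathcal F_j(t)$.

**Agents** have linear dynamics and linear capacity, ramping and storage constraints, with additive disturbances. We collect the states, inputs and constraint slacks of agent $i$ over the horizon in a vector $z_i$. Let $z=(z_1,\dots,z_M)$ have $N$ coordinates $z_r$, where $z_r$ is determined at time $t_r$. The agent's equations are

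$$A_iz_i=h_i+\rho\sum_{j=1}^n w_{ij}(\xi_j),\qquad \mathbb E\,w_{ij}(\xi_j)=0. \tag{1}$$

The functions $w_{ij}$ are arbitrary. The parameter $\rho\ge0$ is the **level of uncertainty**.

**Energy Balance** in all periods, together with any other linear coupling such as the DC power flow equations, is

$$\sum_{i=1}^M E_iz_i=d. \tag{2}$$

**Limits.** Every coordinate has a finite range, which we shift so that

$$0\le z_r\le b_r,\qquad b_r>0. \tag{3}$$

**Costs** are $c_i(z_i)=q_i^\top z_i+z_i^\top Q_iz_i$ with $Q_i\succeq0$. Convex piecewise linear costs are included through epigraph coordinates; see also Section VII.

A **Policy** is a random vector $z$ in which each $z_r$ is $\mathcal F(t_r)$-measurable. Its cost is $\mathbb E\sum_ic_i(z_i)$, and its **overload** is

$$\operatorname{ov}(z)=\max_r\ \frac{\max\{\mathbb E(z_r)_-,\ \mathbb E(z_r-b_r)_+\}}{b_r}.$$

The **ISO Problem** $P(\rho)$ is to minimize cost over all policies satisfying (1)–(3) surely. We assume that $P(1)$ is feasible and denote its optimal cost by $J^\star$. Taking $\rho=1$ as the benchmark is only a normalization. With $M=1$ and $Q_1=0$, this is a general bounded multistage stochastic linear program with independent right-hand-side sources.

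### A. Fundamental Challenges

*1) Complexity:* An optimal policy is a function of $\prod_j|\mathcal A_j|$ outcomes. We allow only a polynomial in $N$, the size of (1)–(2), and $\sum_j|\mathcal A_j|$.

*2) Privacy:* Only agent $i$ knows $A_i,h_i,w_{ij},c_i$ and its limits. The ISO publishes anonymous labels for the outcomes of each source, with their timing and probabilities. The law of a one-shot disturbance can also be hidden, by writing it as a private function of an equiprobable label.

*3) Hard limits:* Certainty equivalence fails under (3), so the LQG argument of [1] is unavailable.

## IV. A Single Constraint: The Entropy Budget

We begin with one scalar quantity $f(\xi_1,\dots,\xi_n)\in[0,b]$. Its nominal value and its response to source $j$ are

$$m=\mathbb Ef,\qquad y_j=\mathbb E[f\mid\xi_j]-m. \tag{4}$$

**Example 1 (Superposition can violate a limit).** Two periods have surpluses $\xi_1,\xi_2$, independent fair bits known at the outset. A load that must draw equal power in both periods takes $f=\min(\xi_1,\xi_2)$. Then $m=1/4$ and $y_j=\pm1/4$. When both surpluses vanish, $m+y_1+y_2=-1/4$. Halving the responses restores nonnegativity. □

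With $n$ sources, dividing the responses by $n$ always restores nonnegativity. We will see that a factor independent of $n$ nearly does.

Let $\mathcal H(b)$ be the set of tuples $(m,y_1,\dots,y_n)$, with $y_j:\mathcal A_j\to\mathbb R$, such that $0\le m\le b$, $\mathbb Ey_j=0$, $m+y_j\ge0$, and

$$\sum_{j=1}^n\mathbb E\Big[(m+y_j)\ln\frac{m+y_j}{m}\Big]\le m\ln\frac bm. \tag{5}$$

If $m=0$, then all $y_j=0$ and both sides are read as zero. The left side is convex, by joint convexity of relative entropy, and the right side is concave. Both are continuous on the stated domain. Hence $\mathcal H(b)$ is convex and compact.

**Lemma 1 (Feasible policies respect the budget).** *If $0\le f\le b$, then the tuple (4) lies in $\mathcal H(b)$.*

*Proof:* Only (5) with $m>0$ needs proof. Let $P=\bigotimes_jP_j$ be the law of the sources, and let $R$ have density $f/m$ with respect to $P$. Its marginal $R_j$ has density $1+y_j/m$ with respect to $P_j$. Since $f/m\le b/m$,

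$$\ln\frac bm\ \ge\ D(R\|P)=D\Big(R\,\Big\|\bigotimes_jR_j\Big)+\sum_jD(R_j\|P_j)\ \ge\ \sum_jD(R_j\|P_j).$$

Multiplying by $m$ gives (5). □

**Lemma 2 (The budget controls superposition).** *Let $(m,y)\in\mathcal H(b)$ and $Y=\sum_jy_j(\xi_j)$. For every $L>0$,*

$$\mathbb E\,(m+Y/L)_-\le b\,\frac{e^{-L-1}}{L}. \tag{6}$$

*If also $m+y_j\le b$ for all $j$, then $\mathbb E(m+Y)^2\le b^2$.*

*Proof:* The case $m=0$ is trivial. Otherwise put $u_j=y_j/m\ge-1$, and define

$$\varphi(u)=(1+u)\ln(1+u)-u,\qquad \psi(u)=e^{-u}-1+u.$$

Since $\mathbb Eu_j=0$, (5) says that $\sum_j\mathbb E\varphi(u_j)\le\ln(b/m)$. Both $\varphi$ and $\psi$ vanish at $0$ together with their first derivatives, and

$$\psi''(u)=e^{-u}\le\frac1{1+u}=\varphi''(u)\qquad(u>-1).$$

Hence $\psi\le\varphi$ on $[-1,\infty)$. By independence,

$$\mathbb Ee^{-Y/m}=\prod_j\big(1+\mathbb E\psi(u_j)\big)\le\exp\Big(\sum_j\mathbb E\varphi(u_j)\Big)\le\frac bm.$$

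The inequality $x_+\le e^{x-1}$ gives

$$(m+Y/L)_-=\frac mL\Big(-\frac Ym-L\Big)_+\le\frac mL\,e^{-L-1}e^{-Y/m}.$$

On taking expectations the factor $m$ cancels, which proves (6).

For the last claim, $\varphi''\ge m/b$ between $0$ and $u_j$, so $\varphi(u_j)\ge mu_j^2/(2b)$. Therefore

$$\mathbb E(m+Y)^2=m^2+\sum_j\mathbb Ey_j^2\le m^2+2bm\ln(b/m)\le b^2.$$

The final step holds because $x^2-2x\ln x$ increases on $(0,1]$ to the value $1$. □

A second-moment argument would give only $b/(4L^2)$ in (6). A union bound over $N$ limits would then require $L$ of order $\sqrt N$.

## V. Stochastic Systems with Private Uncertainties: Superposition of Bids

A **Bid** $\beta_i=(m_i,y_{i1},\dots,y_{in})$ of agent $i$ consists of a nominal value $m_i$ for $z_i$ and a response vector $y_{ij}(a)$ for each source $j$ and outcome $a\in\mathcal A_j$. Write $m_r$ and $y_r=(y_{r1},\dots,y_{rn})$ for the entries belonging to coordinate $r$. The set $\mathcal B_i$ of admissible bids is defined by three conditions.

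1. *Dynamics:* $A_im_i=h_i$, and $A_iy_{ij}(a)=w_{ij}(a)$ for all $j,a$.
2. *Causality:* $y_{rj}$ is $\mathcal F_j(t_r)$-measurable.
3. *Budgets:* $(m_r,y_r)$ and $(b_r-m_r,-y_r)$ both lie in $\mathcal H(b_r)$.

This set is convex and compact, and it involves no private data of any other agent. The cost of a bid is the convex function

$$C_i(\beta_i)=c_i(m_i)+\sum_j\mathbb E\big[y_{ij}^\top Q_iy_{ij}\big].$$

Put $C(\beta)=\sum_iC_i(\beta_i)$. The bids **clear** if

$$\sum_iE_im_i=d,\qquad \sum_iE_iy_{ij}(a)=0\quad\text{for all }j,a. \tag{7}$$

Let $J_0$ be the least cost of admissible clearing bids. For $L\ge1$, the **Superposition Policy** is

$$z_i^L=m_i+\frac1L\sum_jy_{ij}(\xi_j). \tag{8}$$

**Theorem 1.** *Admissible clearing bids exist, and $J_0\le J^\star$. For any admissible bids $\beta$ and any $L\ge1$, $z^L$ is a policy that satisfies (1) surely at level $\rho=1/L$, has cost at most $C(\beta)$, and has*

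$$\operatorname{ov}(z^L)\le\frac{e^{-L-1}}{L}.$$

*If the bids clear, it also satisfies (2) surely. In particular, optimal clearing bids achieve all of this at cost at most $J^\star$.*

*Proof:* Let $z$ be optimal for $P(1)$. Define $m_i=\mathbb Ez_i$ and $y_{ij}=\mathbb E[z_i\mid\xi_j]-m_i$.

Take expectations in (1) and (2), and then conditional expectations given $\xi_j$. Since the sources are independent and the $w_{ij}$ are centered, this gives condition 1 and (7).

The coordinate $z_r$ depends only on what each source has revealed by time $t_r$. Integrating out the other sources, which are independent of $\xi_j$, leaves a function of what source $j$ has revealed. This is condition 2. Lemma 1, applied to $z_r$ and to $b_r-z_r$, gives condition 3.

The remainder $v_i=z_i-m_i-\sum_jy_{ij}$ satisfies $\mathbb E[v_i\mid\xi_j]=0$ for every $j$. The $y_{ij}$ are centered and independent across $j$. Thus all cross terms vanish, and

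$$\mathbb Ec_i(z_i)=C_i(\beta_i)+\mathbb E[v_i^\top Q_iv_i]\ge C_i(\beta_i).$$

Hence $J_0\le J^\star$.

Now take any admissible bids. Condition 2 makes $z^L$ a policy. Condition 1 gives (1) at level $1/L$, and (7), if it holds, gives (2). Further,

$$\mathbb Ec_i(z_i^L)=c_i(m_i)+L^{-2}\sum_j\mathbb E[y_{ij}^\top Q_iy_{ij}]\le C_i(\beta_i).$$

Finally, apply (6) to the two tuples in condition 3. □

The same bids serve for every $L$, and $J_0$ is a lower bound on the centralized optimum. If the limits and budgets are removed, the proof shows that optimal clearing bids with $L=1$ are exactly optimal. This recovers the linear-quadratic case.

The theorem can be put in several other forms.

**Corollary 1.** *Take optimal clearing bids.*

*(a) All limits at once. If $0<\delta<1$ and $L\ge\max\{1,\ln(N/\delta^2)\}$, then with probability at least $1-\delta$, every $z_r^L$ lies in $[-\delta b_r,(1+\delta)b_r]$.*

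*(b) Exact limits. Suppose $P(0)$ has a deterministic feasible point $z^\circ$ with $\gamma b_r\le z_r^\circ\le(1-\gamma)b_r$ for all $r$, where $\gamma>0$. Let $L\ge2$ and $0<\eta\le1/L$. The policy $(1-\eta)z^{(1-\eta)L}+\eta z^\circ$ satisfies (1) and (2) at level $1/L$, and costs at most $(1-\eta)J^\star+\eta\sum_ic_i(z_i^\circ)$. It satisfies all of (3) with probability at least $1-2Ne^{-L}/(\eta\gamma L)$.*

*(c) Unscaled disturbances. The policy $z^1$ satisfies (1) and (2) at level $1$ and costs at most $J^\star$. For every $L\ge1$, the expected amount by which $z_r^1-m_r$ leaves $[-Lm_r,\ L(b_r-m_r)]$ is at most $b_re^{-L-1}$ on each side.*

*(d) Covering problems. Consider minimizing $\mathbb E\,q^\top u$ over policies $u\ge0$ with $Au\ge h+\sum_jw_j(\xi_j)$, where $q,h\ge0$ and $A$ has arbitrary signs. Suppose an optimal policy keeps $u$ and its slacks within ranges $b_r$. Then $Lu^L$ costs at most $LJ^\star$ and violates each constraint of this unscaled problem by at most $b_re^{-L-1}$ in expectation.*

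*Proof:* (a) Markov's inequality and a union bound give failure probability at most $2Ne^{-L-1}/(L\delta)\le\delta$.

(b) Put $L'=(1-\eta)L\ge L-1\ge1$. The equations follow by linearity and the cost bound by convexity. A limit fails only if $z_r^{L'}$ exceeds it by more than $\eta\gamma b_r/(1-\eta)$. This has probability at most $e^{-L'-1}/(\eta\gamma L)\le e^{-L}/(\eta\gamma L)$. There are $2N$ limits.

(c) Use $z^1-m=L(z^L-m)$.

(d) Let $s^L$ denote the slack coordinates of $z^L$. Then $A(Lu^L)-h-\sum_jw_j=Ls^L+(L-1)h\ge Ls^L$. Apply Theorem 1 and multiply by $L$. □

Part (c) says that, under the same disturbances, the market matches the centralized cost if each device has logarithmically more headroom around its schedule.

## VI. The Iterative Bidding Scheme

We now show how the ISO finds the bids without learning the models. A **Price** $\lambda=(\lambda_0,\lambda_1,\dots,\lambda_n)$ consists of a nominal price vector $\lambda_0$ and one price vector $\lambda_j(a)$ for each contingency. Each has one entry per row of (2). Define

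$$\langle\lambda,g\rangle=\lambda_0^\top g_0+\sum_j\mathbb E\big[\lambda_j(\xi_j)^\top g_j(\xi_j)\big],$$

and let $\|\cdot\|$ be the associated norm. An agent's market position is $E_i\beta_i=(E_im_i,E_iy_{i1},\dots,E_iy_{in})$. The excess demand is $g(\beta)=\sum_iE_i\beta_i-(d,0,\dots,0)$.

By orthogonality,

$$\mathbb E\Big|\sum_iE_iz_i^L-d\Big|^2\le\|g(\beta)\|^2,$$

with equality at $L=1$. Let $E_{\ell r}$ be the coefficient of $z_r$ in row $\ell$ of (2), and put

$$G^2=\sum_\ell\Big(|d_\ell|+\sum_r|E_{\ell r}|b_r\Big)^2,\qquad \Delta=\sum_r|q_r|b_r+\sum_i\Big(\sum_{r\text{ of agent }i}b_r\sqrt{(Q_i)_{rr}}\Big)^2.$$

Lemma 2 gives $\mathbb E(z_r^1)^2\le b_r^2$. By the triangle inequality in $L^2$, all admissible bids satisfy $\|g(\beta)\|\le G$, and their costs differ by at most $\Delta$. The ISO needs only these two scales. Any positive upper bounds may be used in their place.

**Algorithm 1: ISO Problem with Constrained Agents**

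1. Fix $0<\varepsilon\le1$. Set $K=\lceil2/\varepsilon^3\rceil$, $\alpha=2\varepsilon\Delta/G^2$ and $\lambda^0=0$.
2. For $k=0,\dots,K-1$:
   - Each agent chooses $\beta_i^k\in\mathcal B_i$ to minimize $C_i(\beta_i)+\langle\lambda^k,E_i\beta_i\rangle$, and reports only $E_i\beta_i^k$.
   - The ISO announces $\lambda^{k+1}=\lambda^k+\alpha\,g(\beta^k)$.
3. Each agent forms its average bid $\bar\beta_i=K^{-1}\sum_k\beta_i^k$.
4. During operation, the labels of the sources are announced as they are revealed. Each agent implements (8) for $\bar\beta_i$.

**Theorem 2.** *For every $L\ge1$, the policy of Algorithm 1 satisfies (1) surely at level $1/L$ and has overload at most $e^{-L-1}/L$. Its cost is at most $J^\star+\varepsilon\Delta$, and its root mean square imbalance in (2) is at most $\varepsilon G$. As $\varepsilon\to0$, every limit point of the averaged bids clears exactly and has cost $J_0$.*

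*Proof:* We use the standard averaging argument for dual subgradient methods; compare [18]. Write $g^k=g(\beta^k)$. Optimal clearing bids have zero excess demand, so the agents' minimizations give

$$C(\beta^k)+\langle\lambda^k,g^k\rangle\le J_0.$$

Consequently

$$\|\lambda^{k+1}\|^2\le\|\lambda^k\|^2+2\alpha\big(J_0-C(\beta^k)\big)+\alpha^2G^2.$$

Sum over $k$, and use $\lambda^K=\alpha Kg(\bar\beta)$ and convexity of $C$. This yields

$$\alpha K\|g(\bar\beta)\|^2+2\big(C(\bar\beta)-J_0\big)\le\alpha G^2.$$

Hence $C(\bar\beta)\le J_0+\varepsilon\Delta$. Since $J_0-C(\bar\beta)\le\Delta$, we also obtain

$$\|g(\bar\beta)\|^2\le\frac{G^2}{K}\Big(1+\frac1\varepsilon\Big)\le\varepsilon^2G^2.$$

The averaged bids are admissible by convexity, so Theorem 1 applies. The last statement follows from compactness and continuity. □

The number of rounds depends only on $\varepsilon$. In each round, each agent solves an explicit convex program of polynomial size. With access to all the data, exact balance and exponentially small errors are possible in polynomial time.

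**Theorem 3.** *Given rational data and an integer $L\ge1$, one can compute a policy of the form (8) that satisfies (1) and (2) exactly at level $1/L$, costs at most $J^\star+e^{-L}$, and has overload at most $e^{-L}$. The time is polynomial in $L$ and the input length.*

*Proof:* Put $\eta=3^{-L}/4$ and enlarge each range to $[-\eta b_r,(1+\eta)b_r]$. Consider the bids constructed from an optimal policy in the proof of Theorem 1, in the shifted coordinates.

Every nominal and conditional value is at least $\eta b_r$ from both ends of the enlarged range. Lemma 1 applies with upper bound $(1+\eta)b_r$. So each enlarged budget (5) holds with slack at least

$$\eta b_r\ln\frac{1+2\eta}{1+\eta}\ge\frac{\eta^2b_r}{2}.$$

Restrict attention to bids whose values are at least $\eta b_r/2$ from the ends. On this bounded polytope, the cost and budget functions have gradients bounded by $2^{\rm poly}$. They can be evaluated to polynomially many bits in polynomial time.

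Within the rational affine space defined by the linear equations, there is therefore a ball of radius $2^{-\rm poly}$ on which all inequalities hold with margin $2^{-\rm poly}$ and the cost is at most $J^\star+e^{-L}/2$. The ellipsoid method [19], run in that affine space, finds admissible clearing bids for the enlarged ranges of cost at most $J^\star+e^{-L}$.

By Theorem 1, their overload relative to the original ranges is at most $\eta+(1+2\eta)e^{-L-1}/L\le e^{-L}$. □

## VII. Incorporating General Convex Costs and Random Dynamics

### A. General Convex Costs

Let a one-step cost $c(v)$ be a convex, $\Lambda$-Lipschitz function of $k$ coordinates of one agent, whose ranges form a box of diameter $D$. Cut the box into $R^k$ congruent cells, with $R\ge2$. Take one supporting affine function $\ell_s$ in each cell, and let $\hat c=\max_s\ell_s$. Then

$$\hat c(v)\le c(v)\le\hat c(v)+2\Lambda D/R+2\Lambda\operatorname{dist}(v,\text{box}).$$

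Replace $c$ by an epigraph coordinate $\zeta$ with slacks $\zeta-\ell_s(v)\ge0$. These have ranges $O(\Lambda D)$, and the replacement does not increase $J^\star$. Moreover,

$$\hat c(v)\le\zeta+\sum_s(\zeta-\ell_s(v))_-.$$

By Theorem 1, the true expected cost of this term exceeds $\mathbb E\zeta$ by $O(\Lambda D)(1/R+R^ke^{-L})$. Thus $L=(k+1)\ln R$ gives an error $O(\Lambda D/R)$ per term. For fixed $k$, the market remains polynomial in size and the safety factor remains logarithmic.

### B. Random Dynamics

Suppose now that agent $i$ has a private source $\xi_i$ on which its model depends arbitrarily. When $\xi_i=a$, its equations are $A_i(a)z_i=h_i(a)$ and its cost is $q_i(a)^\top z_i$. Keep (2) and (3), assume feasibility, and let $J^\star$ be the centralized optimum.

There is no longer an additive disturbance to scale, so we reduce uncertainty by diversification. In the *$L$-diversified system*, a share $1/(L+1)$ of each agent is exposed to $\xi_i$. The remaining share is a pool of infinitesimal copies with independent private draws. The pool's consumption and cost are averages over those draws.

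**Theorem 4.** *With the same set of contingency prices, there are clearing bids whose policy balances the $L$-diversified system surely, at cost at most $J^\star$. Every unit satisfies its own equations, and the exposed shares satisfy their limits surely. A pooled unit has overload at most $e^{-L-1}/L$, conditionally on its own draw. Algorithm 1 approximates such bids with the cost and imbalance bounds of Theorem 2, where $\Delta=\sum_rb_r\max_a|q_r(a)|$.*

*Proof:* A bid now specifies $m_i(a)$ and $y_{ij}(a,\cdot)$, $j\ne i$, for each own outcome $a$. These must be causal in their arguments. They must satisfy $A_i(a)m_i(a)=h_i(a)$, $A_i(a)y_{ij}(a,\cdot)=0$, and the budgets for each $a$. The cost of the bid is $\mathbb E[q_i(\xi_i)^\top m_i(\xi_i)]$.

Let a bar denote the average over $a$. The agent's nominal position is $E_i\bar m_i$. Its position for source $i$ is $E_i(m_i(\cdot)-\bar m_i)$, and for source $j\ne i$ it is $E_i\bar y_{ij}(\cdot)$.

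From an optimal centralized policy, take

$$m_i(a)=\mathbb E[z_i\mid\xi_i=a],\qquad y_{ij}(a,a')=\mathbb E[z_i\mid\xi_i=a,\xi_j=a']-m_i(a).$$

Lemma 1, applied conditionally on $\xi_i=a$, gives the budgets. The equations and causality follow as in Theorem 1. The cost is $J^\star$, and the positions clear because they are conditional expectations of (2).

Given any clearing bids, let the exposed share use $m_i(\xi_i)$. Let a pooled unit with draw $a$ use $m_i(a)+L^{-1}\sum_{j\ne i}y_{ij}(a,\xi_j)$. The total for agent $i$ is

$$\bar m_i+\frac1{L+1}\Big(m_i(\xi_i)-\bar m_i+\sum_{j\ne i}\bar y_{ij}(\xi_j)\Big),$$

so clearing implies balance. The responses are centered, so the expected cost equals the cost of the bids. Lemma 2 bounds the overload.

Finally, the bid sets are convex and compact, and positions are linear in the bids. By Lemma 2 and Jensen's inequality, $G$ still bounds the excess demand. The proof of Theorem 2 therefore applies. □

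## VIII. Limits on What a Market Can Guarantee

Call a policy *additive* if it is a constant plus a sum of functions of single sources. This class contains (8) and all linear decision rules. We first show that the exponent in Theorem 1 is exact for this class.

**Theorem 5.** *For each $L\ge1$ there is a single-commodity system, feasible at level $1$, in which every additive policy satisfying (1) and (2) at level $1/L$ has overload at least*

$$(1-o(1))\,\frac{e^{-L}}{2\pi L^2}\qquad(L\to\infty).$$

*Proof:* Let $\xi_1,\dots,\xi_n$ be fair signs revealed at time $0$, and let $S$ be a sum of $n$ independent fair signs. For large $n$, put

$$\tau=\sqrt{nL},\qquad \mu=\mathbb P(S\ge\tau),\qquad \kappa=\frac1n\mathbb E[S\,\mathbf 1\{S\ge\tau\}]\ge\frac{\mu\tau}{n}.$$

For each $\theta\in\{\pm1\}^n$, an agent chooses $u_\theta\in[0,1]$ at time $0$. It consumes $u_\theta$ in period $0$ and $\theta_ju_\theta$ in period $j$. One inflexible agent supplies $2^n\mu$ in period $0$ and $2^n\rho\kappa\xi_j$ in period $j$. Balance reads

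$$2^{-n}\sum_\theta u_\theta=\mu,\qquad 2^{-n}\sum_\theta\theta_ju_\theta=\rho\kappa\xi_j. \tag{9}$$

By symmetry, $u_\theta=\mathbf 1\{\theta^\top\xi\ge\tau\}$ satisfies (9) at $\rho=1$.

An additive policy has the form $u_\theta=a_\theta+\sum_jb_{\theta j}\xi_j$. At $\rho=1/L$, (9) forces the average of $a_\theta$ over $\theta$ to be $\mu$, and the average of $\theta_jb_{\theta j}$ to be $\kappa/L$. Also, $u_\theta$ has the same law as $a_\theta+\sum_j\theta_jb_{\theta j}\xi_j$. Convexity of $x\mapsto x_-$ and symmetry of $S$ give

$$2^{-n}\sum_\theta\mathbb E(u_\theta)_-\ \ge\ \mathbb E(\mu+\kappa S/L)_-\ \ge\ \mu\,\mathbb E\Big(\frac{S}{\sqrt{nL}}-1\Big)_+.$$

Let $Z$ be standard normal. As $n\to\infty$, the central limit theorem and uniform integrability show that the right side tends to

$$\mathbb P(Z\ge\sqrt L)\,L^{-1/2}\,\mathbb E(Z-\sqrt L)_+.$$

This is asymptotic to $e^{-L}/(2\pi L^2)$. Choose $n$ sufficiently large for each $L$. □

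Next we allow policies of any form. We use the theorem of Håstad and Zuckerman [20], [21]: for every $0<\epsilon<1/2$, it is NP-hard to distinguish $n$-vertex graphs with clique number at most $n^\epsilon$ from those with clique number at least $n^{1-\epsilon}$.

**Theorem 6.** *Fix $\gamma>0$. Unless P = NP, no algorithm running in time polynomial in $L$ and the input length can always output the time-$0$ decisions of a policy that satisfies (1) and (2) at level $1/L$, costs at most $J^\star+1$, and has overload at most $\exp(-L^{1+\gamma})$. This holds even for one commodity and linear costs.*

*Proof:* Take a graph on $n\ge2$ vertices with clique number $\omega$. Let $\xi_j$ be independent Bernoulli variables of mean $1/n$, revealed at time $1$. The system has three kinds of agents.

- An inflexible agent supplies $s_j=1/n+\rho(\xi_j-1/n)$ in period $j=1,\dots,n$.
- For each nonadjacent pair $\{j,l\}$, a load chooses $x_{jl}\in[0,1]$ at time $1$ and consumes it in both periods $j$ and $l$.
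- A reserve provider buys capacity $v\in[0,n]$ at time $0$, at cost $v$. It absorbs $u_j\in[0,1]$ in period $j$, subject to $\sum_ju_j+\sigma=v$ with $\sigma\in[0,n]$.

Balance is $u_j+\sum_lx_{jl}=s_j$.

At level $1$, choose a maximal family of disjoint nonadjacent pairs in $\{j:\xi_j=1\}$, and let their loads consume one unit. The remaining vertices of this set form a clique. Hence $J^\star\le\omega$.

Suppose that the graph has a clique $W$ of size $k$, and that a policy satisfies the equations at level $1/L$ with $v\le k/L-2$. Consider the event $\{j:\xi_j=1\}=W$, whose probability is at least $n^{-k}/4$. On it, $s_j\ge1/L$ for $j\in W$ and $s_j\le1/n$ otherwise. No load has both of its periods in $W$. Therefore

$$\frac kL-1\le\sum_{j\in W}s_j-\sum_{j\notin W}s_j=v-\sigma-2\sum_{j\notin W}u_j-2\sum_{\{j,l\}\cap W=\emptyset}x_{jl}.$$

The negative parts of $\sigma$, the $u_j$ and the $x_{jl}$ thus sum to at least $1/2$ on this event. Their ranges sum to at most $2n^2$. So the overload is at least $n^{-k-2}/16$.

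Choose $\epsilon>0$ with $(1-3\epsilon)(1+\gamma)>1-\epsilon$. Set $k=\lceil n^{1-\epsilon}\rceil$ and $L=\lfloor n^{1-3\epsilon}\rfloor$. For large $n$, we have $\exp(-L^{1+\gamma})<n^{-k-2}/16$.

The supposed algorithm therefore outputs $v>n^{2\epsilon}-2$ when $\omega\ge n^{1-\epsilon}$. When $\omega\le n^\epsilon$, its cost guarantee gives $v\le n^\epsilon+1$. For large $n$ this distinguishes the two cases. □

## IX. Concluding Remarks

Constrained stochastic agents can be coordinated by pricing individual contingencies, with each agent rationing its own headroom through a convex entropy budget. The resulting market is polynomial in size and requires no disclosure of models. Up to a logarithmic safety factor, it does as well as a controller that knows every model and plans for every combination of events. Theorems 3 and 6 show that the relation between safety factor and overload is essentially the best achievable in polynomial time.

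Some questions remain. Theorem 6 uses exponentially small overloads. It does not exclude a polynomial-time scheme with constant $L$ when the permitted overload is only inverse polynomial, although Theorem 5 shows that such a scheme could not be additive. The analysis also relies on independence between sources, and it treats the agents as price takers.
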